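# Large Deviations of Coherences in the Open Quantum Symmetric Simple Exclusion Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle for the quantum coherences in the steady state of the open one-dimensional Q-SSEP, and we determine its rate function. The principle holds at speed $L$ for the matrix of two-point functions on any finite set of bulk sites, and more generally on finitely many modes. The rate function solves a variational problem over Hermitian matrices. For sites it is an explicit combination of log-determinants. Its Legendre transform resums the loop polynomials of Bernard and Jin. It is not convex in general, so Legendre inversion of that series does not recover it. We also obtain the large deviations of the entanglement spectrum. The proof starts from the lattice dynamics and uses no locality or scaling hypothesis.

## 1 Introduction

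Away from equilibrium there is no Gibbs formula for the steady state, and the role of the free energy passes to the rate function of large fluctuations. For the boundary driven symmetric simple exclusion process (SSEP), Derrida, Lebowitz and Speer [1] obtained this function from a variational problem. Their formula became a benchmark for the macroscopic fluctuation theory (MFT) [2].

The quantum symmetric simple exclusion process (Q-SSEP) [3] is the basic model in the search for a quantum counterpart of this theory. Its noise average is the SSEP, but each realization also carries off-diagonal two-point functions, called coherences. Under a locality conjecture, Bernard and Jin [4] computed their leading steady cumulants at every order. They observed that the scaling of these cumulants points to a large deviation principle. They asked for a variational formula for the rate function, as a step towards a quantum MFT.

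Much has been learned since. Biane [5] identified the polynomials of [4] with free cumulants. Free probability was then used to describe the dynamics [6, 7] and to derive large deviation functions of the density [8, 9]. These works concern correlations of fixed order, or commuting observables. The large deviation principle for the coherences was conjectured in [6], see also [10, Section 1]. The review [11] records that no formula for the rate function was known, and [12] still lists such principles as a goal. For the closed chain the steady measure is unitarily invariant, and the question reduces to spherical integrals [13, 14].

The purpose of this article is to prove the principle for the open chain and to compute the rate function.

Section 2 defines the model and presents the results. Section 3 sets up the tools. Sections 4 and 5 prove an asymptotic identity for determinants, from which Section 6 derives everything else.

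## 2 Summary

### 2.1 Context

Consider fermions on the sites $1,\dots,L$. Let $W^1,\dots,W^{L-1}$ be independent complex Brownian motions with $dW^j d\overline W^j=dt$, and let $E_{ij}$ denote the matrix units. Particles enter at the sites $1$ and $L$ at rates $\alpha_1,\alpha_L$ and leave at rates $\beta_1,\beta_L$. These rates are fixed, with $\gamma_i:=\alpha_i+\beta_i>0$. Put
$$dh=\sum_j\big(E_{j+1,j}\,dW^j+E_{j,j+1}\,d\overline W^j\big),\qquad \gamma=\gamma_1E_{11}+\gamma_LE_{LL},\qquad \alpha=\alpha_1E_{11}+\alpha_LE_{LL}.$$
The matrix of two-point functions $G_{ij}=\langle c_j^\dagger c_i\rangle$ obeys [3]
$$dG=-i[dh,G]-\tfrac12[dh,[dh,G]]-\tfrac12(\gamma G+G\gamma)\,dt+\alpha\,dt. \tag{1}$$
The reservoir densities $n_a=\alpha_1/\gamma_1$ and $n_b=\alpha_L/\gamma_L$ enter the steady state only through the map $G\mapsto n_a+(n_b-n_a)G$ (Lemma 1). We therefore take $n_a=0$ and $n_b=1$. From now on $G$ has the steady law, so that $0\le G\le1$.

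The loop expectation values $g_P(x_1,\dots,x_P)$ of [4] are piecewise polynomial functions. They were introduced to describe $L^{P-1}\,\mathbb E[G_{i_1i_2}\cdots G_{i_Pi_1}]^c$ as $i_j/L\to x_j$. Biane's theorem [5] states that
$$g_P(x_1,\dots,x_P)=\kappa_P\big(\mathbf 1_{[0,x_1]},\dots,\mathbf 1_{[0,x_P]}\big), \tag{2}$$
where $\kappa_P$ is the free cumulant for Lebesgue measure on $[0,1]$.

### 2.2 Formulation of the problem

Fix $k\ge1$. A family of $k$ orthonormal modes is an $L\times k$ matrix $V_L$ with $V_L^*V_L=1$. The two-point functions of these modes form the random matrix
$$M_L=V_L^*GV_L\in\mathcal M:=\{M=M^*\in\mathbb C^{k\times k}:\ 0\le M\le1\}.$$
Let $P_y$ be the projection on the sites $x>y$. We assume that the modes have a limiting profile, supported in the bulk. This means that, for some $\delta>0$,
$$V_L^*P_{\lfloor yL\rfloor}V_L\to A(y)\ \text{ for a.e. }y,\qquad A=1\text{ on }(0,\delta),\quad A=0\text{ on }(1-\delta,1). \tag{3}$$

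The main example is that of sites $i_1<\dots<i_k$ with $i_j/L\to x_j\in(0,1)$. The $x_j$ need not be distinct. Then $M_L=(G_{i_ai_b})_{a,b\le k}$, and $A(y)$ is the projection
$$\Pi_y=\mathrm{diag}\big(\mathbf 1\{x_1>y\},\dots,\mathbf 1\{x_k>y\}\big).$$

The problem is to prove that $\mathbb P(M_L\approx M)=e^{-LI(M)+o(L)}$, in the sense of large deviation theory [15], and to find $I$.

### 2.3 Summary of the results

The starting point is to replace the Laplace transform by a determinant. For every Hermitian $k\times k$ matrix $Q<1$, and uniformly in the modes,
$$\log\mathbb E\big[\det(1-QV^*GV)^{-L}\big]=-\sum_{y=1}^L\log\det(1-QV^*P_yV)+o(L). \tag{4}$$
This is Theorem 1 in Section 5.

It follows that, under (3), $M_L$ satisfies a full large deviation principle at speed $L$. The rate function is given by the variational formula
$$I(M)=\sup_{Q<1}\Big\{\int_0^1\log\det\big(1-QA(y)\big)\,dy-\log\det(1-QM)\Big\}. \tag{5}$$
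For sites, the supremum can be computed. If $0<M<1$, then
$$I(M)=\int_0^1\log\big|\det(M-\Pi_y)\big|\,dy-\log\det\big(M(1-M)\big)+c(\mathbf x), \tag{6}$$
where $c(\mathbf x)=\sum_j\big[x_j\log x_j+(1-x_j)\log(1-x_j)\big]$. Otherwise $I(M)=\infty$. The integral in (6) is a sum of $k+1$ terms. See Theorems 2 and 3 in Section 6.

Three consequences are proved for sites.

(i) *Entanglement.* The eigenvalues $\lambda_1\le\dots\le\lambda_k$ of $M_L$ satisfy a large deviation principle with rate function
$$\sum_{j=1}^k\Big[x_j\log\frac{x_j}{\lambda_j}+(1-x_j)\log\frac{1-x_j}{1-\lambda_j}\Big]. \tag{7}$$
In a Gaussian state these eigenvalues determine the spectrum of the reduced density matrix of the $k$ sites. The large deviations of all its entropies follow by contraction.

(ii) *Resummation.* For small Hermitian $\Theta$,
$$\lim_{L\to\infty}\frac1L\log\mathbb E\,e^{L\operatorname{tr}\Theta M_L}=\sum_{P\ge1}\frac1P\sum_{j_1,\dots,j_P}g_P(x_{j_1},\dots,x_{j_P})\,\Theta_{j_1j_2}\cdots\Theta_{j_Pj_1}. \tag{8}$$

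(iii) *Non-convexity.* Already for $k=2$, the function $I$ need not be convex. It is then not the Legendre transform of the limit in (8), even when that limit is known for all $\Theta$.

### 2.4 Remarks and open questions

The proof uses a dual process which carries a conserved matrix-valued density. For $k=1$ this is the Brownian energy process [16]. In that case (4) has the form of the Cifarelli–Regazzini identity for Dirichlet means [17], and (5) has the form found for rank one spherical integrals [14]. Related scalar formulas occur in [9], and in the hidden temperature description of heat conduction models [18, 19]. The new features here are the non-commuting densities and the indefinite sign of $Q$.

We use exponential martingales, as in [20]. The mobility of the dual process is quadratic, and the usual superexponential replacement estimate is not available for such models, see [18, Section 3.3] and [21]. The difficulty is that mass can concentrate on a few sites at a finite large deviation cost. We do not exclude such concentrations. For the upper bound, we make the test function insensitive to their motion, and we control the resulting error through their tails. For the lower bound, we switch off the change of measure while they are present. A truncated change of measure is also used in [21].

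The rank $k$ is fixed throughout. Large deviations at speed $L^2$, for subsystems of macroscopic size, remain open. We also do not claim the convergence of individual cumulants: (8) identifies the Taylor series of the limiting free energy.

## 3 Preliminaries

### 3.1 The dual process

Let $K_t$ solve $dK=(-i\,dh-\frac12dh^2-\frac12\gamma\,dt)K$ with $K_0=1$. The following representation is standard.

**Lemma 1.** *Almost surely $K_t\to0$. For general $n_a,n_b$, the invariant law of (1) is that of $n_a+(n_b-n_a)G$, where*
$$G=\gamma_L\int_0^\infty K_t^*E_{LL}K_t\,dt.$$

*Proof.* We have $d(K^*K)=-K^*\gamma K\,dt$, so $\operatorname{tr}K^*K$ decreases. The numbers $\mathbb E(KK^*)_{xx}$ solve the discrete heat equation with killing at both ends. Hence $K_t\to0$ and $\int_0^\infty K^*\gamma K\,dt=1$.

Solve the affine equation (1) by variation of constants, and reverse time and the sign of the noise. This shows that $G_t$ has the law of $K_t^*G_0K_t+\int_0^tK_s^*\alpha K_s\,ds$. Let $t\to\infty$. ∎

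### 3.2 Heights

Fix a compact set $\mathcal K$ of Hermitian $k\times k$ matrices $Q<1$. Take $Q\in\mathcal K$ and an $L\times k$ isometry $V$. No constant below depends on $L$, $V$, $Q$ or time. The letters $c,C$ denote positive constants depending only on $k$, $\mathcal K$ and the boundary rates. Further dependence is indicated.

Let $v_x(t)$ be the rows of $K_tV$. For $0\le y\le L$ set
$$A_y(t)=\sum_{x>y}v_x^*v_x+\gamma_L\int_0^tv_L^*v_L\,ds.$$
Put $A_y=A_0$ for $y<0$ and $A_y=A_L$ for $y>L$. Then $0\le A_y\le1$. For $0\le y\le L$ we have $A_y(0)=V^*P_yV$ and $A_y(\infty)=V^*GV$.

We use two scalar heights and their increments:
$$H_y=\tfrac1k\operatorname{tr}(1-A_y),\qquad s_y=\log\det(1-QA_y),$$
$$\rho_y=H_y-H_{y-1},\qquad u_y=s_y-s_{y-1},\qquad \delta_y=u_{y+1}-u_y.$$
The mass $\rho_y=|v_y|^2/k$ vanishes outside the chain, and $\sum_y\rho_y\le1$. We write $S_p=\sum_y\rho_y^p$.

For a smooth function $F$ of the heights, define $\mathcal L$ and $\partial_y$ by
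$$dF=\mathcal LF\,dt+\sum_y2\operatorname{Re}(\partial_yF\,dW^y),$$
with $\partial_y=0$ unless $1\le y<L$. Put
$$\Gamma(F)=\sum_y|\partial_yF|^2,\qquad \mathcal HF=e^{-F}\mathcal Le^F=\mathcal LF+\Gamma(F).$$
The map $F\mapsto\mathcal HF$ is convex. Finally, let $\sigma_y=\partial_ys_y$ and $n_y=|\sigma_y|^2$.

**Lemma 2.** *We have $|s_y|\le C$ and $|u_y|\le C\rho_y$. The noise $W^y$ moves only $H_y$ and $s_y$. For $1\le y<L$,*
$$\mathcal LH_y=\rho_{y+1}-\rho_y,\qquad \mathcal Ls_y=e^{\delta_y}-1, \tag{9}$$
*and $|\partial_yH_y|^2\le\rho_y\rho_{y+1}$, $n_y\le C\rho_y\rho_{y+1}$. The remaining heights move at speed $O(\rho_1+\rho_L)$. Almost surely $\int_0^\infty(\rho_1+\rho_L)\,dt\le\gamma_1^{-1}+\gamma_L^{-1}$.*

*Proof.* For $0\le A\le1$, the matrix $1-A^{1/2}QA^{1/2}$ lies between $c$ and $C$. Hence $s_y$ is bounded, and so is the Hermitian matrix $(1-QA)^{-1}Q$.

The edge $(y,y+1)$ acts on the pair $(v_y,v_{y+1})$ by a unitary matrix, so it moves $A_y$ only. The damping moves only $A_0$ and $A_L$ among $A_0,\dots,A_L$.

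For a Hermitian $R$, let $N$ be the $2\times2$ matrix $(v_iRv_j^*)_{i,j\in\{y,y+1\}}$. If the edge does not move $R$, Itô's formula shows that it gives $N_{11}$ the drift $N_{22}-N_{11}$, with $|\partial_yN_{11}|=|N_{12}|$. The choice $R=1/k$ gives the claims on $H_y$.

Now take $R=(1-QA_{y-1})^{-1}Q$. Then $e^{u_y}=1+N_{11}$ and $e^{u_y+u_{y+1}}=\det(1+N)$. Therefore $|u_y|\le C\rho_y$, $n_y=|N_{12}|^2/(1+N_{11})^2$, and
$$\mathcal Ls_y=\frac{N_{22}-N_{11}}{1+N_{11}}-\frac{|N_{12}|^2}{(1+N_{11})^2}=\frac{\det(1+N)}{(1+N_{11})^2}-1=e^{\delta_y}-1.$$
The last claim follows from $\int_0^\infty K^*\gamma K\,dt=1$. ∎

**Boundary convention.** We use (9) for all $y\in\mathbb Z$. For each function $F$ below, this changes $\mathcal LF$ by $O(\rho_1+\rho_L)$, with a constant that may depend on auxiliary parameters but not on $L$. We omit such terms from all formulas for $\mathcal L$ and $\mathcal H$. After integration in time they contribute a constant.

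Put $\hat s_y=s_y+u_y^2/4$. By Lemma 2,
$$\mathcal L\hat s_y=e^{\delta_y}-1+\tfrac12u_y\big(e^{\delta_y}-e^{\delta_{y-1}}\big)+\tfrac12(n_y+n_{y-1}).$$
Expanding to second order gives the basic identity
$$\mathcal L\hat s_y=n_y+j_y-j_{y-1}+O(\rho_{y-1}^3+\rho_y^3+\rho_{y+1}^3), \tag{10}$$
where $j_y=u_{y+1}+\frac12(u_{y+1}\delta_y-n_y)=O(\rho_y+\rho_{y+1})$. Our test function is
$$\Phi=-\sum_{y=1}^L\hat s_y,\qquad\text{with}\qquad \mathcal L\Phi=-\sum_yn_y+O(S_3),\qquad \partial_y\Phi=-(1-\tfrac12\delta_y)\sigma_y. \tag{11}$$
Since $\Phi(\infty)=-L\log\det(1-QV^*GV)$, identity (4) is equivalent to
$$\log\mathbb E\,e^{\Phi(\infty)}=\Phi(0)+o(L). \tag{12}$$
By (11), $\mathcal H\Phi=O(S_3)$. So $e^\Phi$ is a martingale up to a cubic error, and the work lies in controlling this error.

We also need the smoothed height $B_y=\frac12(H_y+H_{y+1})$ and its increment $p_y=B_y-B_{y-1}=\frac12(\rho_y+\rho_{y+1})$. They satisfy
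$$\mathcal LB_y=p_{y+1}-p_y,\qquad \Gamma(B_y)\le\tfrac14\rho_{y+1}(\rho_y+\rho_{y+2})\le p_yp_{y+1}-\tfrac14\rho_{y+1}^2. \tag{13}$$

**Lemma 3.** *The function $F_0=\frac1{16}\sum_{y=-1}^LB_y^2$ satisfies $0\le F_0\le L$ and $\mathcal HF_0\le-S_2/64$.*

*Proof.* Summation by parts and (13) give
$$\mathcal L\sum_yB_y^2=-2\sum_yp_y^2+2\sum_y\Gamma(B_y)\le-S_2/2.$$
Moreover $\Gamma(\sum_yB_y^2)\le4S_2$. ∎

### 3.3 Cells

A *scale* is a power of two $w\ge16$. The *cell* $z\in\mathbb Z$ has core $J_z=(z,z+w]\cap\mathbb Z$ and three reference values:

- $H_z^-$ is the average of $H_x$ over the left zone $z-2w<x\le z-w$;
- $H_z^+$ and $s_z^+$ are the averages of $H_x$ and $s_x$ over the right zone $z+2w<x\le z+3w$.

For $y$ within distance $5$ of $J_z$, put
$$a_y=B_y-H_z^-,\qquad b_y=H_z^+-B_y,\qquad m_z=a_y+b_y=H_z^+-H_z^-.$$
These numbers lie in $[0,1]$. We suppress the dependence of $a_y$ and $b_y$ on $z$. Let $\mu_y^R=\sum_{|x-y|\le R}\rho_x$. Then $m_z\ge\mu_y^w$ for $y\in J_z$, and $\sum_zm_z\le4w$.

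We consider functions $U=\frac1w\sum_zU_z$ of two types:
$$\text{(I)}\qquad U_z=\psi(m_z)\sum_{y\in J_z}\big[g(a_y)+g(b_y)-g(0)-g(m_z)\big],$$
$$\text{(II)}\qquad U_z=\sum_{y\in J_z}\zeta(a_{y+1})\,(\hat s_y-s_z^+).$$
Here $g,\psi,\zeta$ are smooth on $[0,1]$, and $\psi,\zeta$ vanish on $[0,\theta]$ for some $\theta>0$. A cell is *heavy* if $m_z\ge\theta$. Only heavy cells contribute, and there are at most $4w/\theta$ of them. Hence $U$ and the $\ell^1$ norm of its gradient are bounded independently of $L$.

The symbols $\mathcal L^\circ,\partial^\circ,\Gamma^\circ$ denote computations in which the reference values are held constant. The errors will be measured by
$$\mathcal E_w=\sum_{|x-y|\le8w}\rho_x^2\,\rho_y\Big(\frac{1+|x-y|}{w}\Big)^{1/2}.$$
Summing a geometric series gives
$$\sum_{\text{scales }w\le R}\mathcal E_w\le C\sum_x\rho_x^2\,\mu_x^{8R}\le CS_2. \tag{14}$$
Thus an error $O(\mathcal E_w)$ becomes small after averaging over many scales, however large its constant.

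**Lemma 4.** *The following hold with constants depending on $g,\psi,\zeta,\theta$, but not on $w$.*

*(a) For every integer $l\in(-2w,3w+1]$, we have $\frac1w\sum_{z\text{ heavy}}\rho_{z+l}=O(\mathcal E_w)$.*

*(b) We have $\mathcal LU=\mathcal L^\circ U+O(\mathcal E_w)$. Moreover $|\partial_yU|+|\partial_y^\circ U|=O(\sqrt{\rho_y\rho_{y+1}})$, and*
$$\sum_y\sqrt{\rho_y\rho_{y+1}}\;|\partial_yU-\partial_y^\circ U|=O(\mathcal E_w).$$

A contribution to a heavy cell that is bounded by a fixed number of masses $\rho_{z+l}$ is called an *end term*. By (a), end terms add up to $O(\mathcal E_w)$. By (b), holding the references constant changes $\Gamma(U)$ and $\Gamma(\Phi+U)$ by $O(\mathcal E_w)$.

*Proof.* (a) If $z$ is heavy, then $\mu_{z+l}^{6w}\ge\theta$. So the sum is at most $\theta^{-2}w^{-1}\sum_y\rho_y(\mu_y^{6w})^2$. By Cauchy–Schwarz,
$$(\mu_y^{6w})^2\le C\sqrt w\sum_{|x-y|\le6w}\rho_x^2\,(1+|x-y|)^{1/2}.$$
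This proves (a).

(b) The edges that move the references are distinct from those that move the other variables of $U_z$. Each of those other variables occurs in a bounded number of summands. Let $m^+$ be the mass on $(z-\frac w2,z+3w]$, and let $m^-$ be the mass on $(z-2w,z+\frac{3w}2]$. Then
$$\Big|\frac{\partial U_z}{\partial H_z^-}\Big|=O(wm^+),\qquad \Big|\frac{\partial U_z}{\partial H_z^+}\Big|+\Big|\frac{\partial U_z}{\partial s_z^+}\Big|=O(wm^-). \tag{15}$$
For type (I), this holds because the bracket vanishes identically when $a_y=0$ and when $b_y=0$. For type (II), use $|\hat s_y-s_z^+|\le Cm^+$ and $\zeta(a_{y+1})=O(m^-)$. The second derivatives with respect to the references are $O(w)$.

By (9), the drift of $H_z^\pm$ telescopes to $w^{-1}$ times a difference of two masses. With (15), this gives an end term. The drift of $s_z^+$ telescopes in the same way, with a remainder $O(w^{-1}\sum_x\rho_x^2)$. Here and below $x$ runs over the sites touched by the relevant zone. The second order terms are $O(w^{-1}\sum_x\rho_x^2)$ on heavy cells, hence are bounded by averages of end terms.

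It remains to bound $m^-\sum_x\rho_x^2$ for the right zone. The mass $m^-$ lies at distance between $w/4$ and $8w$ from $x$, and each $x$ is touched by $O(w)$ zones. So these terms add up to $O(\mathcal E_w)$.

Finally, (15) gives $\partial_xU_z=O(m^+\sqrt{\rho_x\rho_{x+1}})$ in the left zone and $\partial_xU_z=O(m^-\sqrt{\rho_x\rho_{x+1}})$ in the right zone. The same counting proves the claims on gradients. ∎

## 4 The upper bound

### 4.1 Control of the tails

For $0<\theta\le1$ let
$$g_\theta(a)=-\log\log\frac{K_*}{\theta+a},\qquad K_*=2\exp(8e^{20}).$$
This function is increasing, and its range becomes arbitrarily long as $\theta\to0$. The next lemma has constants independent of $\theta$. The double logarithm is chosen as in the critical Hardy inequality in the plane.

In a given cell, put
$$f_y=g_\theta(a_y),\qquad e_y=2\cosh(f_y-f_{y-1})-2,\qquad i_y=1-e^{f_{y-1}-f_y}.$$

**Lemma 5.** *There are functions $d_y\ge0$ such that*
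$$\Gamma^\circ(f_y)\le d_y,\qquad (f_y-f_{y-1})^2\le e_y\le\tfrac14(d_{y-1}+d_y), \tag{16}$$
$$\mathcal L^\circ f_y=d_y-e_y+i_{y+1}-i_y, \tag{17}$$
$$\big|\mathcal L^\circ f_y-(f_{y+1}-2f_y+f_{y-1})\big|\le d_y+e_y+e_{y+1}. \tag{18}$$
*Moreover $d_y$, $\sqrt{e_y}$ and $i_y$ are at most $C_\theta(\rho_y+\rho_{y+1}+\rho_{y+2})$.*

*Proof.* Set
$$\xi_y=\theta+a_y,\qquad \ell_y=\log(K_*/\xi_y)\ge8e^{20},\qquad q_y=\log(\xi_y/\xi_{y-1})=\ell_{y-1}-\ell_y\ge0.$$
Define
$$\nu_y=\frac{p_yp_{y+1}}{\xi_y^2}=(1-e^{-q_y})(e^{q_{y+1}}-1),\qquad \Gamma_y=\frac{\Gamma(B_y)}{\xi_y^2},$$
$$T_y=\nu_y-\Gamma_y,\qquad Z_y=e^{q_{y+1}-q_y}-1-(q_{y+1}-q_y)\ge0.$$
By (13), $T_y\ge\rho_{y+1}^2/(4\xi_y^2)$.

A direct computation gives $(p_{y+1}-p_y)/\xi_y-\nu_y=e^{q_{y+1}-q_y}-1$. Hence
$$\mathcal L^\circ\log\xi_y=q_{y+1}-q_y+Z_y+T_y.$$
As a function of $\log\xi_y$, the quantity $f_y=-\log\ell_y$ has first and second derivatives $1/\ell_y$ and $1/\ell_y^2$. Therefore
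$$\mathcal L^\circ f_y=d_y+\frac{q_{y+1}-q_y}{\ell_y},\qquad d_y:=\frac{Z_y+T_y}{\ell_y}+\frac{\Gamma_y}{\ell_y^2}.$$
In particular $\Gamma^\circ(f_y)=\Gamma_y/\ell_y^2\le d_y$.

We have $q_{y+1}/\ell_y=i_{y+1}$ and $q_y/\ell_y=i_y+e_y$, which proves (17). Inequality (18) then follows from $0\le e^t-1-t\le2\cosh t-2$. The last sentence of the lemma is clear from the definitions.

It remains to bound $e_y=q_y^2/(\ell_{y-1}\ell_y)$ from above. If $q_y\le10$, then
$$q_y^2\le\frac{p_y^2}{\xi_{y-1}^2}\le2T_{y-1}+2e^{20}T_y.$$
Since $\ell_{y-1},\ell_y\ge8e^{20}$, this gives $e_y\le\frac14(d_{y-1}+d_y)$.

If $q_y>10$, then
$$\ell_{y-1}^2d_{y-1}\ge Z_{y-1}+\nu_{y-1}=e^{q_y}-2-q_y+q_{y-1}+e^{-q_{y-1}}\ge e^{q_y}-1-q_y\ge4q_y^2(1+q_y).$$
Since $\ell_{y-1}\le(1+q_y)\ell_y$, this gives $e_y\le\frac14d_{y-1}$. ∎

By reflection, the lemma also applies to $g_\theta(b_y)$. Denote the corresponding functions by $d_y'$.

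Choose a smooth $\psi$ with values in $[0,1]$, equal to $0$ on $[0,\theta/2]$ and to $1$ on $[\theta,1]$. Let $\Lambda_w$ be the function of type (I) built from $g_\theta$ and $\psi$. Put
$$\mathcal D_w=\frac1w\sum_z\psi(m_z)\sum_{y\in J_z}(d_y+d_y').$$

**Lemma 6.** *We have $\mathcal H(-\Lambda_w/16)\le-\mathcal D_w/64+C_\theta\mathcal E_w$.*

*Proof.* Sum (17) over $J_z$ and use (16). Up to end terms, this gives $\mathcal L^\circ\Lambda_w\ge\mathcal D_w/2$.

Next, $\partial_y^\circ\Lambda_w$ is $w^{-1}$ times a sum of at most $4w$ terms, each of the form $\psi\,\partial_y^\circ g_\theta(a_x)$ or $\psi\,\partial_y^\circ g_\theta(b_x)$. Cauchy–Schwarz and (16) give $\Gamma^\circ(\Lambda_w)\le4\mathcal D_w$. Conclude with Lemma 4. ∎

### 4.2 Cutting off the concentrations

Fix $0<\varepsilon<1$. Choose $\theta<\varepsilon$ so small that $g_\theta(\theta)\le g_\theta(\varepsilon)-1/\varepsilon$. Let $\zeta_0$ be a fixed smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set
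$$\zeta(a)=\zeta_0\big(\varepsilon\,[g_\theta(\varepsilon)-g_\theta(a)]\big).$$
Then $\zeta=0$ on $[0,\theta]$ and $\zeta=1$ on $[\varepsilon,1]$. As a function of $g_\theta(a)$, it has first and second derivatives $O(\varepsilon)$.

Let $U$ be the corresponding function of type (II), and put $F_w=\Phi+U$. Where the mass just to the left of $y$ is large, $F_w$ replaces the term $\hat s_y$ of $\Phi$ by a distant average.

**Lemma 7.** *We have $\mathcal HF_w\le C\varepsilon(S_2+\mathcal D_w)+C_\varepsilon\mathcal E_w$, with $C$ independent of $\varepsilon$ and $w$.*

*Proof.* By Lemma 4 we may hold the references constant and discard end terms. Write
$$\zeta_y^z=\zeta(a_{y+1}),\qquad \chi_y=1-\frac1w\sum_{z:\,y\in J_z}\zeta_y^z\in[0,1].$$
If $\chi_y>0$, then $a_{y+1}<\varepsilon$ in some cell, and so
$$\rho_{y-1},\ \rho_y,\ \rho_{y+1}\le\varepsilon. \tag{19}$$

By Lemma 5 and Taylor's formula,
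$$|\zeta_{y+1}^z-\zeta_y^z|\le C\varepsilon\sqrt{e_{y+2}},\qquad \Gamma^\circ(\zeta_y^z)\le C\varepsilon^2d_{y+1}, \tag{20}$$
$$\mathcal L^\circ\zeta_y^z=\zeta_{y+1}^z-2\zeta_y^z+\zeta_{y-1}^z+O\big(\varepsilon(d_y+d_{y+1}+d_{y+2})\big). \tag{21}$$
The left sides vanish unless $m_z\ge\theta$, and in that case $\psi(m_z)=1$.

*The drift.* Only the edges $y-1,y$ move $\hat s_y$, and only the edges $y+1,y+2$ move $\zeta_y^z$ at constant references. There is thus no cross term, and
$$\mathcal L^\circ F_w=-\sum_y\chi_y\,\mathcal L\hat s_y+\frac1w\sum_z\sum_{y\in J_z}(\hat s_y-s_z^+)\,\mathcal L^\circ\zeta_y^z.$$
By (10) and (19), the first sum equals
$$-\sum_y\chi_yn_y+\sum_yj_y(\chi_{y+1}-\chi_y)+O(\varepsilon S_2).$$
Up to end terms, the middle sum is $-\frac1w\sum_z\sum_{y\in J_z}j_y(\zeta_{y+1}^z-\zeta_y^z)$. By (20) and (16), it is $O(\varepsilon(S_2+\mathcal D_w))$.

In the second sum, insert (21). Since $|\hat s_y-s_z^+|\le C$, the remainder contributes $O(\varepsilon\mathcal D_w)$. Summation by parts turns the main term into
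$$-\frac1w\sum_z\sum_{y\in J_z}(\hat s_{y+1}-\hat s_y)(\zeta_{y+1}^z-\zeta_y^z),$$
up to end terms. As $|\hat s_{y+1}-\hat s_y|\le C(\rho_y+\rho_{y+1})$, this is again $O(\varepsilon(S_2+\mathcal D_w))$.

*The gradient.* We have $\partial_y^\circ F_w=-\chi_y\sigma_y+r_y$, where
$$r_y=\tfrac12(\chi_{y+1}u_{y+1}-\chi_yu_y)\,\sigma_y+\frac1w\sum_z\sum_{x\in J_z}(\hat s_x-s_z^+)\,\partial_y^\circ\zeta_x^z.$$
The double sum has at most $2w$ nonzero terms. By (19), (20) and Cauchy–Schwarz, $\sum_y|r_y|^2\le C\varepsilon^2(S_2+\mathcal D_w)$, up to end terms. Using $2|\sigma_yr_y|\le\varepsilon n_y+\varepsilon^{-1}|r_y|^2$, we get
$$\Gamma^\circ(F_w)\le\sum_y\chi_y^2n_y+C\varepsilon(S_2+\mathcal D_w)+C_\varepsilon\mathcal E_w.$$
Add this to the drift and use $\chi_y^2\le\chi_y$. ∎

**Proposition 1.** *For every sufficiently small $\varepsilon>0$,*
$$\log\mathbb E\,e^{\Phi(\infty)}\le\Phi(0)+C\varepsilon L+C_\varepsilon.$$

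*Proof.* Let $C_0$ be the constant $C$ of Lemma 7, and suppose that $\tau:=128C_0\varepsilon<1/2$. Let $\langle\cdot\rangle$ denote the average over the first $n$ scales. Consider the convex combination
$$F=(1-2\tau)\langle F_w\rangle+\tau\langle-\Lambda_w/16\rangle+\tau F_0.$$
Convexity of $\mathcal H$, Lemmas 3, 6 and 7, and (14) give
$$\mathcal HF\le-C_0\varepsilon\langle\mathcal D_w\rangle+\big(-C_0\varepsilon+C_\varepsilon/n\big)S_2.$$
Fix $n=n(\varepsilon)$ so that the right side is nonpositive.

Restoring the boundary terms, we find that
$$\exp\Big(F(t)-C_\varepsilon\int_0^t(\rho_1+\rho_L)\,ds\Big)$$
is a supermartingale. The integral is bounded by Lemma 2, and $|F-\Phi|\le C\varepsilon L+C_\varepsilon$. Let $t\to\infty$. ∎

## 5 The lower bound

### 5.1 The tilted process

Let $\theta_*>0$, to be chosen below, and put
$$\omega_y=-\sigma_y\,\mathbf 1\{\max_x\rho_x\le\theta_*\}.$$
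For finite $T$, define $\mathbb P'$ by the density
$$\exp\Big(\sum_y\int_0^T2\operatorname{Re}(\omega_y\,dW^y)-\sum_y\int_0^T|\omega_y|^2\,dt\Big).$$
The $\omega_y$ are bounded, so Girsanov's theorem applies. Under $\mathbb P'$ the drift of $F$ is
$$\mathcal L'F=\mathcal LF+2\operatorname{Re}\sum_y\bar\omega_y\,\partial_yF.$$
The relative entropy of $\mathbb P'$ with respect to $\mathbb P$ is $\mathrm{Ent}=\mathbb E'\int_0^T\sum_y|\omega_y|^2dt$. No constant below depends on $T$.

**Lemma 8.** *Let $\Lambda$ be of type (I), with $\psi\ge0$ and $g''<0$. Put $\varphi_y=-g''(a_y)-g''(b_y)$. Then*
$$\mathcal L\Lambda\ge\frac1w\sum_z\psi(m_z)\sum_{y\in J_z}\Big(\tfrac14\varphi_y\rho_y^2-C\|g'''\|_\infty\,\rho_y^3\Big)-O(\mathcal E_w).$$

*Proof.* By (13),
$$\mathcal L^\circ[g(a_y)+g(b_y)]=(g'(a_y)-g'(b_y))(p_{y+1}-p_y)-\varphi_y\Gamma(B_y).$$
Summation by parts turns the first term into $\varphi_yp_y^2+O(\|g'''\|_\infty p_y^3)$, up to end terms. The second term is at least
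$$-\tfrac12\varphi_y(p_y^2+p_{y+1}^2)+\tfrac14\varphi_y\rho_{y+1}^2.$$
Shift the indices, using $|\varphi_{y+1}-\varphi_y|\le2\|g'''\|_\infty p_{y+1}$, and apply Lemma 4. ∎

**Lemma 9.** *There is $\theta_*>0$, depending only on $k$ and $\mathcal K$, such that for every $\eta>0$,*
$$\mathbb E'\int_0^TS_3\,dt\le\eta\,\mathbb E'\int_0^TS_2\,dt+C_\eta.$$

*Proof.* *Step 1: a function that dominates the tilt.* Let $0<\varepsilon<1$. Take $g(a)=-e^{-\kappa a}$. Take $\psi$ with values in $[0,1]$, equal to $0$ on $[0,\varepsilon/2]$ and to $1$ on $[\varepsilon,1]$. Let $\Lambda_w^{(1)}$ be the resulting function of type (I).

We have $|g'(a_y)-g'(b_y)|\le\varphi_y/\kappa$ and $|\omega_x|\le C\sqrt{\rho_x\rho_{x+1}}$. At constant references, the tilt therefore changes the drift of $g(a_y)+g(b_y)$ by at most
$$\frac C\kappa\,\varphi_y\,(\rho_y^2+\rho_{y+1}^2+\rho_{y+2}^2),$$
with $C$ independent of $\kappa$. Its effect through the references is $O(\mathcal E_w)$, by Lemma 4(b).

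Fix $\kappa=24C$ and shift the indices as in Lemma 8. That lemma then holds for $\mathcal L'$, with $\frac18$ in place of $\frac14$ and a larger constant in the cubic term. Since $\varphi_y\ge\kappa^2e^{-\kappa}$, the cubic term can be absorbed wherever $\rho_y$ is below a suitable constant $\theta_1\in(0,1)$. Hence
$$\mathcal L'\Lambda_w^{(1)}\ge c\sum_y\rho_y^2\,\mathbf 1\{\mu_y^w\ge\varepsilon\}-C\sum_y\rho_y^2\,\mathbf 1\{\rho_y\ge\theta_1\}-C_\varepsilon\mathcal E_w. \tag{22}$$
The constants $c$, $C$ and $\theta_1$ do not depend on $\varepsilon$, $w$ or $\theta_*$.

*Step 2: a function that does not feel the tilt.* Take $g(a)=-a^2$. Take $\psi\ge0$ equal to $0$ on $[0,\theta_1/2]$ and to $1$ on $[\theta_1,1]$. For the resulting function $\Lambda_w^{(2)}$, Lemma 8 gives
$$\mathcal L\Lambda_w^{(2)}\ge\sum_y\rho_y^2\,\mathbf 1\{\rho_y\ge\theta_1\}-C\mathcal E_w. \tag{23}$$
Let $R$ be the largest of the first $n_0$ scales, and set $\theta_*=\theta_1/(10R)$. If the tilt is on and $w\le R$, then every cell has $m_z\le4w\theta_*<\theta_1/2$. The gradient of $\Lambda_w^{(2)}$ then vanishes. So (23) also holds for $\mathcal L'$ when $w\le R$.

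*Step 3: averaging over scales.* Put
$$X=\mathbb E'\int_0^T\sum_y\rho_y^2\,\mathbf 1\{\mu_y^{8R}\ge\varepsilon\}\,dt,\qquad Y=\mathbb E'\int_0^TS_2\,dt.$$
Integrate (23) and average over the first $n_0$ scales. The functions $\Lambda_w^{(2)}$ are bounded, so (14) gives
$$\mathbb E'\int_0^T\sum_y\rho_y^2\,\mathbf 1\{\rho_y\ge\theta_1\}\,dt\le\frac C{n_0}(X+\varepsilon Y)+C_{n_0}.$$
Now integrate (22) and average over $n$ consecutive scales starting from $8R$. We obtain
$$cX\le\frac C{n_0}(X+\varepsilon Y)+\frac{C_\varepsilon}nY+C_{\varepsilon,n,n_0}.$$
Fix $n_0$ with $C/n_0\le c/2$. This fixes $\theta_*$, independently of $\varepsilon$ and $n$. For $n$ large enough, depending on $\varepsilon$, we get $X\le2\varepsilon Y+C_\varepsilon$.

Finally, $S_3\le\varepsilon S_2+\sum_y\rho_y^2\,\mathbf 1\{\mu_y^{8R}\ge\varepsilon\}$. Take $3\varepsilon\le\eta$. ∎

### 5.2 Synthesis

**Theorem 1.** *Fix $k$ and a compact set $\mathcal K$ of Hermitian $k\times k$ matrices $Q<1$. Then (4) holds as $L\to\infty$, uniformly in $Q\in\mathcal K$ and in the $L\times k$ isometry $V$.*

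*Proof.* We prove (12). The upper bound is Proposition 1.

For the lower bound, we claim that $\mathcal L'\Phi=\sum_y|\omega_y|^2+O(S_3)$. When the tilt is on, this follows from (11). When it is off, it follows from (11) and $S_2\le1\le\theta_*^{-3}S_3$. With $Y$ as above, Lemma 9 gives
$$\big|\mathbb E'\Phi(T)-\Phi(0)-\mathrm{Ent}\big|\le C\eta Y+C_\eta. \tag{24}$$
In particular, $\mathrm{Ent}\le CL+C\eta Y+C_\eta$.

On the other hand, $\mathcal L'F_0\le\mathcal HF_0+\sum_y|\omega_y|^2$. Lemma 3 therefore gives $Y\le64\,\mathrm{Ent}+CL$. Since $Y$ is finite, these two bounds imply $Y\le CL+C_\eta$ for small $\eta$.

Jensen's inequality and (24) now give
$$\log\mathbb E\,e^{\Phi(T)}\ge\mathbb E'\Phi(T)-\mathrm{Ent}\ge\Phi(0)-C\eta L-C_\eta.$$
Let $T\to\infty$, using dominated convergence under $\mathbb P$. Since $\eta$ is arbitrary, (12) follows. ∎

## 6 The large deviation principle

### 6.1 The variational formula

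**Theorem 2.** *Assume (3), and define $I$ by (5). For every closed set $\mathcal F$ and every relatively open set $\mathcal O$ in $\mathcal M$,*
$$\limsup_{L\to\infty}\frac1L\log\mathbb P(M_L\in\mathcal F)\le-\inf_{\mathcal F}I,\qquad \liminf_{L\to\infty}\frac1L\log\mathbb P(M_L\in\mathcal O)\ge-\inf_{\mathcal O}I.$$
*The function $I$ is finite exactly when $0<M<1$, and the supremum in (5) is then attained. It vanishes only at $\int_0^1A(y)\,dy$.*

*Proof.* We follow the scheme of the Gärtner–Ellis theorem [15], with determinants in place of exponentials. Let $\mathcal J(Q,M)$ be the expression in braces in (5). It is continuous in $M\in\mathcal M$, so $I$ is lower semicontinuous. Theorem 1 and dominated convergence give
$$\mathbb E\,e^{L\mathcal J(Q,M_L)}=e^{o(L)}. \tag{25}$$
Markov's inequality on small balls and the compactness of $\mathcal M$ yield the upper bound.

*Boundary points.* Let $\xi$ be a unit eigenvector of $M$ with eigenvalue $0$ or $1$, and take $Q=q\,\xi\xi^*$. In the first case, $\mathcal J\ge\delta\log(1-q)$ for $q<0$. In the second, $\mathcal J\ge-\delta\log(1-q)$ for $0<q<1$. Hence $I(M)=\infty$.

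*Interior points.* Let $0<M<1$, and write $X=1-Q>0$. For every $A\in\mathcal M$,
$$\det(1-QA)=\det(1-A+A^{1/2}XA^{1/2})\le\det(1+X).$$
Moreover
$$\det(1-QM)=\det M\,\det(X+M^{-1}-1)\ge c_M\det(1+X).$$
Using the values of $A(y)$ near the two ends, we get
$$\mathcal J(Q,M)\le\delta\log\frac{\det X}{\det(1+X)^2}+C_M.$$
The right side tends to $-\infty$ as $X$ leaves the compact subsets of the open positive cone. So the supremum is attained at some $Q$, and this $Q$ satisfies
$$M(1-QM)^{-1}=\int_0^1A(y)\big(1-QA(y)\big)^{-1}dy. \tag{26}$$

For fixed $Q$, equation (26) determines $M$. Indeed, if $N=M(1-QM)^{-1}$, then $1+NQ=(1-MQ)^{-1}$ is invertible and $M=(1+NQ)^{-1}N$. It follows that the nonnegative lower semicontinuous function $I-\mathcal J(Q,\cdot)$ vanishes only at $M$. The case $Q=0$ identifies the unique zero of $I$.

*The lower bound.* Tilt the law of $M_L$ by $e^{L\mathcal J(Q,M_L)}$. By (25) and the upper bound, the tilted laws satisfy a large deviation upper bound with the function $I-\mathcal J(Q,\cdot)$. They therefore concentrate at $M$. For every ball $\mathcal B$ centred at $M$, this gives
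$$\mathbb P(M_L\in\mathcal B)\ge\exp\Big(-L\sup_{\mathcal B}\mathcal J(Q,\cdot)+o(L)\Big).$$
Shrink $\mathcal B$ and use $\mathcal J(Q,M)=I(M)$. ∎

### 6.2 The closed formula

**Theorem 3.** *Let $i_1<\dots<i_k$ be sites with $i_j/L\to x_j\in(0,1)$. Then $(G_{i_ai_b})_{a,b\le k}$ satisfies a large deviation principle at speed $L$. Its rate function is (6) when $0<M<1$, and is infinite otherwise.*

*Proof.* We compute (5) for $A(y)=\Pi_y$. For $X>0$, let $X_{\ge j}$ be the principal submatrix on the indices $j,\dots,k$. Put
$$\pi_j(X)=\frac{\det X_{\ge j}}{\det X_{\ge j+1}}=\min\{\xi^*X\xi:\ \xi_j=1,\ \xi_i=0\text{ for }i<j\}.$$
Since $\det(1-\Pi_y+X\Pi_y)$ is the principal minor on the indices with $x_j>y$,
$$\int_0^1\log\det(1-\Pi_y+X\Pi_y)\,dy=\sum_jx_j\log\pi_j(X). \tag{27}$$

Let $N=M^{-1}-1$, and write $N=TT^*$ with $T$ upper triangular. Substitute $1-Q=TYT^*$, with $Y>0$. Triangularity gives $\pi_j(TYT^*)=\pi_j(N)\pi_j(Y)$. Also $\det(1-QM)=\det(1-M)\det(1+Y)$. Hence
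$$\mathcal J=\sum_jx_j\log\pi_j(N)-\log\det(1-M)+\sum_j\big[x_j\log\pi_j(Y)-\log\pi_j(1+Y)\big].$$
The minimum formula shows that $\pi_j(1+Y)\ge1+\pi_j(Y)$, with equality for diagonal $Y$. So the last sum has maximum $c(\mathbf x)$, attained at $Y=\mathrm{diag}(x_j/(1-x_j))$. Therefore
$$I(M)=\sum_jx_j\log\pi_j(M^{-1}-1)-\log\det(1-M)+c(\mathbf x). \tag{28}$$
To obtain (6), apply (27) to $N$ and use
$$M(1-\Pi_y+N\Pi_y)=(M-\Pi_y)(1-2\Pi_y),\qquad |\det(1-2\Pi_y)|=1.$$
∎

**Corollary 1.** *In the setting of Theorem 3, the ordered eigenvalues of $M_L$ satisfy a large deviation principle at speed $L$ with rate function (7).*

*Proof.* By the contraction principle, we must minimize (28) over the matrices with spectrum $\lambda_1\le\dots\le\lambda_k$. With $x_0=0$,
$$\sum_jx_j\log\pi_j(N)=\sum_j(x_j-x_{j-1})\log\det N_{\ge j}.$$
By interlacing, $\det N_{\ge j}\ge\prod_{i\ge j}(\lambda_i^{-1}-1)$. Equality holds for all $j$ when $M=\mathrm{diag}(\lambda_1,\dots,\lambda_k)$. Substitution in (28) gives (7). ∎

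### 6.3 Generating functions

We use two facts from operator-valued free probability [22, Chapter 9]. View $y\mapsto\Pi_y$ as a matrix-valued random variable on $[0,1]$, with matrix-valued free cumulants $\kappa_P^{(k)}$.

First, the series $\mathcal R(\Theta)=\sum_{P\ge1}\kappa_P^{(k)}(\Pi\Theta,\dots,\Pi\Theta,\Pi)$ converges for small $\Theta$. For small invertible $\Theta$ it satisfies
$$\int_0^1\big(\Theta^{-1}+\mathcal R(\Theta)-\Pi_y\big)^{-1}dy=\Theta. \tag{29}$$
Second, the matrix-valued cumulants are obtained from the scalar cumulants of the entries by the rule of matrix multiplication. Together with (2), this gives
$$\operatorname{tr}\Theta\mathcal R(\Theta)=\sum_{P\ge1}\sum_{j_1,\dots,j_P}g_P(x_{j_1},\dots,x_{j_P})\,\Theta_{j_1j_2}\cdots\Theta_{j_Pj_1}. \tag{30}$$

**Corollary 2.** *In the setting of Theorem 3, for every Hermitian $\Theta$,*
$$\mathfrak F(\Theta):=\lim_{L\to\infty}\frac1L\log\mathbb E\,e^{L\operatorname{tr}\Theta M_L}=\max_{M\in\mathcal M}\big[\operatorname{tr}\Theta M-I(M)\big].$$
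*For small $\Theta$, this function is the sum of the convergent series (8).*

*Proof.* The first statement is Varadhan's lemma. As $\Theta\to0$, every maximizer $M$ tends to the unique zero $\bar M=\mathrm{diag}(x_j)$ of $I$. By (28), $I$ is smooth near $\bar M$.

Let $Q$ attain the supremum (5) at $M$. Since $I\ge\mathcal J(Q,\cdot)$ with equality at $M$, we have $\Theta=\nabla I(M)=(1-QM)^{-1}Q$. Equivalently, $Q=\Theta(1+M\Theta)^{-1}$. Substitution in (26) gives
$$\int_0^1\big(1+(M-\Pi_y)\Theta\big)^{-1}(M-\Pi_y)\,dy=0.$$
By the implicit function theorem, this equation has a unique solution near $\bar M$ for small $\Theta$. By (29) and continuity, that solution is $\mathcal R(\Theta)$.

Thus the maximizer is unique, and $\nabla\mathfrak F=\mathcal R$ near $0$. Hence $\mathfrak F(\Theta)=\int_0^1\operatorname{tr}\Theta\mathcal R(t\Theta)\,dt$, and (30) gives (8). ∎

### 6.4 Examples

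For $k=1$, formula (6) becomes
$$I(M)=x\log\frac xM+(1-x)\log\frac{1-x}{1-M}.$$

For $k=2$, it becomes
$$I(M)=(x_2-x_1)\log\big(M_{11}(1-M_{22})+|M_{12}|^2\big)-x_2\log\det M-(1-x_1)\log\det(1-M)+c(\mathbf x).$$
Take $x_1=1-x_2=\varepsilon$, $M_{jj}=x_j$ and $M_{12}=\varepsilon u$, with $u$ real. Then
$$I=(1-2\varepsilon)\log(1+u^2)-2(1-\varepsilon)\log\Big(1-\frac{\varepsilon u^2}{1-\varepsilon}\Big).$$
This tends to $\log(1+u^2)$ as $\varepsilon\to0$. Comparing $u=0,2,4$ shows that $I$ is not convex for small $\varepsilon$. This proves claim (iii) of Section 2.3.

For $k=3$, keep $M_{jj}=x_j$ and expand (6) in the off-diagonal entries. Up to terms of order four,
$$I(M)=\sum_{i<j}\frac{|M_{ij}|^2}{x_i(1-x_j)}-\frac{1-2x_2}{x_1x_2(1-x_2)(1-x_3)}\;2\operatorname{Re}(M_{12}M_{23}M_{31})+\cdots.$$
The Legendre transform of this expansion gives
$$g_2=x_1(1-x_2),\qquad g_3=x_1(1-2x_2)(1-x_3),$$
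in agreement with [4].
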